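\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cF}{\mathcal F}
\newcommand{\bK}{\breve K}
\newcommand{\nc}{\mathrm{nc}}
\newcommand{\bas}{\mathrm{bas}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\tube}[1]{\mathopen]#1\mathclose[}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Components of the basic locus]{Components of the basic locus at bad primes and deep level}
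\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We express the number of irreducible components in the basic locus of a Shimura variety of Hodge type in terms of its Euler characteristic. The formula holds at every prime where the group is quasi-split, and at every level contained in a very special parahoric. The main step is a computation of the local monodromy at basic points. For Picard modular surfaces this covers all primes, including those dividing the discriminant or the level.
\end{abstract}

\maketitle

De Shalit and Goren \cite{dSG} proved that the supersingular locus of a Picard modular surface $\bar S$ of level $N$, modulo an inert prime $p\nmid 2N$, has $c_2(\bar S)/3$ irreducible components. In this note we remove the conditions on $p$, and replace the surface by a Shimura variety of Hodge type. When $p$ divides the level, the integral model is obtained by normalization, as in \cite{KM} for modular curves (see \S\ref{models}). For Picard surfaces the result is as follows.

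\begin{thm}\label{A}
Let $\bar S$ be the compactified Picard modular surface of level $N$ attached in \cite{dSG} to an imaginary quadratic field $\mathcal K$ and a self-dual lattice $\Lambda$. Let $p$ be any prime, and suppose that $N=p^eN'$ with $p\nmid N'$ and $N'\ge3$. Let $\delta$ be the order of the image of $SU(\Lambda\otimes\Z_p)$ in $\mathrm{Aut}(\Lambda/p^e\Lambda)$.

If $p$ is inert or ramified in $\mathcal K$, the supersingular locus modulo $p$ has $c_2(\bar S)/(3\delta)$ irreducible components. If $p$ splits, the basic locus consists of $(p-1)(p^2-1)c_2(\bar S)/(3\delta)$ points.
\end{thm}

This is a special case of the next theorem. Let $(\mathbf G,\mathfrak X)$ be a Shimura datum of Hodge type, with compact dual $\check{\mathfrak X}$. Let $p$ be a prime at which $\mathbf G$ is quasi-split, and let $K^0\subset\mathbf G(\Q_p)$ be a very special parahoric, for instance a hyperspecial one. Write $K^{\nc}\subset K^0$ for the subgroup coming from those simply connected simple factors of $\mathbf G_{\Q_p}$ on which the Hodge cocharacter is non-trivial.

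\begin{thm}\label{B}
Let $K=K_pK^p$, with $K^p$ neat and $K_p$ any open subgroup of $K^0$. The number of irreducible components of the basic locus of $Sh_K$ modulo $p$ is
\[
n(K)=\frac{|\chi(Sh_K(\mathbb C))|}{\chi(\check{\mathfrak X})}\cdot
\frac{\lambda_p}{[K^{\nc}:K^{\nc}\cap K_p]}\cdot
\sum_{\substack{\theta\in\Theta\\ \theta(K^{\nc}\cap K_p)=1}}m_\theta .
\]
\end{thm}

Here $\lambda_p$ is a ratio of the prime-to-$p$ orders of two finite reductive groups, and the $m_\theta$ are weight multiplicities. They are defined in \S\ref{notation}. The group $\Theta$ consists of spinor norms. It is trivial unless $p$ is odd and $K^0$ has a factor which stabilizes a self-dual lattice of odd rank over a ramified quadratic extension. The terms with $\theta\ne1$ vanish for Picard surfaces, but not in signature $(2,3)$.

Explicit counts at good primes were obtained by Terakado and Yu \cite{TY} for $GU(r,s)$ over $\Q$ with $p>2$. See also \cite{TXY} for quaternionic unitary groups. When $K_p=K^0$, the components are parametrized by double cosets, through the work of Xiao--Zhu \cite{XZ}, Nie \cite{Nie}, Zhou--Zhu \cite{ZZ} and He--Zhou--Zhu \cite{HZZ}. In that case Theorem \ref{B} follows from their results and a comparison of masses with Euler characteristics, of the kind made by Gross \cite[\S12]{Gross}. This case already explains the independence of $p$ observed in \cite{dSG} (Corollary \ref{indep}).

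The main new point is the passage to deeper level. It rests on the following result, where $K^+\subset K^{\nc}$ is the subgroup generated by root groups. One has $K^+=K^{\nc}$ when $\Theta$ is trivial.

\begin{thm}\label{C}
Suppose that $K_p$ is normal in $K^0$. Then $K^+$ fixes every point of the basic locus of level $K$. If $\Theta$ is trivial, the stabilizer in $K^0$ of every such closed point is exactly $K^{\nc}K_p$.
\end{thm}

For example, if $p\nmid N$ and $N\geq3$, the supersingular locus of a connected Siegel variety of level $Np^e$ maps bijectively onto that of level $N$. For modular curves this is in \cite{KM}. For $p$-divisible groups without additional structure the corresponding monodromy theorem is due to Lau \cite{Lau}, after Rosen and Zimmermann in dimension one. From Lau we take the idea of using the monodromy at less special points. The connected components of a whole local Shimura variety at infinite level are known \cite{Gl,GLX}, whereas Theorem \ref{C} concerns the tube of a single point.

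We do not treat groups that fail to be quasi-split at $p$. Nor do we treat the usual models at Iwahori level, which in general are not finite over the model of level $K^0$.

\medskip

Section 1 collects the results that we quote. Section 2 proves Theorem \ref{C}, by reducing it to a statement about the Lang isogeny. Section 3 studies the double covers defined by $\Theta$ and carries out the count.

\section{Background}

\subsection{Notation}\label{notation}

\subsubsection{The group}
Let $k=\bar\F_p$, $W=W(k)$, $L=W[1/p]$ and $C=\mathbb C_p$. All Frobenius maps are denoted by $\sigma$. Fix an embedding $\bar\Q\subset C$, and put $G=\mathbf G_{\Q_p}$.

Let $\cG$ be the parahoric group scheme of a \emph{very special} vertex, that is, a special vertex which remains special over $L$. Every quasi-split group has one. Put
\[
K^0=\cG(\Z_p),\qquad \bK=\cG(W),\qquad K(j)=\ker\big(K^0\to\cG(\Z/p^j)\big).
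\]
Let $\bar G$ be the reductive quotient of $\cG_{\F_p}$. A bar will denote images in $\bar G$.

Let $T$ be the centralizer of a maximal split torus whose apartment contains the vertex, and let $B=TU$ and $B^-$ be opposite Borel subgroups over $\Q_p$. The closures $\mathcal U,\mathcal B^-$ of $U,B^-$ in $\cG$ are smooth with connected fibers, and $\mathcal U\times\mathcal B^-\to\cG$ is an open immersion. For a non-divisible relative root $a$ put $K_a=U_a(\Q_p)\cap K^0$. These groups and $T(\Q_p)\cap K^0$ generate $K^0$, and $\langle K_a,K_{-a}\rangle$ contains a representative of the reflection $s_a$. The standard parabolic subgroups of $G$ correspond bijectively to those of $\bar G$. For all this see \cite{BT}.

Let $\mu\in X_*(T)$ be the dominant Hodge cocharacter, with the sign for which the Newton strata are indexed by $B(G,\mu)$. Let $\tau\in T(L)$ represent the translation defined by $\mu$, so that conjugation by $\tau$ maps $\mathcal U(W)$ into itself. Let $b$ represent the basic class in $B(G,\mu)$, and let $J$ be its $\sigma$-centralizer, an inner form of $G$.

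\subsubsection{Spinor norms}
Let $G^{\nc}$ be the product of those $\Q_p$-simple factors of the simply connected cover of $G_{\ad}$ for which the component of $\mu$ is non-trivial. Let $K^{\nc}$ be the intersection of $K^0$ with the image of $G^{\nc}(\Q_p)$. Let $K^+$ be generated by the $K_a$, for $a$ a root of $G^{\nc}$. Both groups are normal in $K^0$.

Call a simple factor of $G^{\nc}$ \emph{orthogonal} if $p$ is odd, the factor is $\Res_{F/\Q_p}SU_{2r+1}$ for a ramified quadratic extension of $F$, and the reductive quotient at our vertex is $SO_{2r+1}$ rather than $Sp_{2r}$. Such a factor gives a character $K^0\to SO_{2r+1}(\F_q)\to\{\pm1\}$, the spinor norm. Let $\Theta$ be the group generated by these characters.

\begin{lemma}\label{gen}
Restriction identifies $\Theta$ with the dual of the finite abelian group $K^{\nc}/K^+$.
\end{lemma}

\begin{proof}
The group $K^{\nc}$ is the image of a parahoric of $G^{\nc}(\Q_p)$. This parahoric is generated by its root groups and by the bounded tori of the rank one subgroups attached to the simple roots. For a rank one subgroup $SL_2$, the torus is contained in the group generated by the root groups.

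A rank one subgroup $SU_3(F'/F)$ occurs only in an odd unitary factor, and only once. Its bounded torus is $\cO_{F'}^\times$, and for some integer $i$,
\[
K_a=\{(c,d)\in F'^2:\ \Tr d=-Nc,\ v(d)\ge i\}.
\]
If $v(d)=i$, then $K_{-a}(c,d)K_{-a}$ contains an antidiagonal matrix with corner entry $d$. So $K^+$ contains the image of the group $\Delta\subset\cO_{F'}^\times$ generated by the ratios of elements of
\[
\mathcal D=\{d:\ v(d)=i,\ -\Tr d\in NF'\}.
\]
If $F'/F$ is unramified we may take $i=0$. Every non-zero residue class meets $\mathcal D$, and those of non-zero trace lie in $\mathcal D$. Hence $\Delta=\cO_{F'}^\times$.

Let $F'/F$ be ramified, and let $\epsilon\in\cO_F^\times$ be a non-norm. Every element of valuation $i$ lies in $\mathcal D\cup\epsilon\mathcal D$, so $\Delta$ has index at most $2$. Suppose the index is $2$. Then $\mathcal D$ and $\epsilon\mathcal D$ are distinct cosets of $\Delta$, so no element of valuation $i$ has trace $0$. For odd $p$ this says that the factor is orthogonal.

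For $p=2$ it is impossible. Indeed, take $d\in\mathcal D$ and a uniformizer $\pi'$ with $\Tr(d\pi')=0$. Then $\Delta$ consists of the $x+y\pi'$ with $y\in\cO_F$ and $x\in N\cO_{F'}^\times$. Since $(1+\pi')(1+y\pi')\in\Delta$, every $1-yN\pi'$ is a norm, which is false for a wild extension.

Finally, the spinor norm of an orthogonal factor is surjective on that factor, and kills the pro-$p$ groups $K_a$.
\end{proof}

\subsubsection{The numerical invariants}
Let $\bar J$ be the reductive quotient of a parahoric of maximal volume in $J(\Q_p)$. Put
\[
\lambda_p=|\bar G(\F_p)|_{p'}\big/|\bar J(\F_p)|_{p'},
\]
where the subscript denotes the prime-to-$p$ part. By \eqref{vol} below, this is independent of the choice of the parahoric. If $J$ is quasi-split then $J\simeq G$ and $\lambda_p=1$, since very special parahorics have maximal volume \cite[\S2.2]{HZZ}.

Let $\Gamma_0\subset\Gamma$ be the inertia and Galois groups of $\Q_p$. The image of $\mu$ in $X_*(T_{\ad})_{\Gamma_0}$ is the highest weight of an irreducible representation of the $\Gamma_0$-invariants of the dual group of $G_{\ad}$. Let $\eta_b$ be the largest element of $X_*(T_{\ad})_\Gamma$ which has the same Kottwitz invariant as $b$ and whose Galois average is $\le0$. Let $m$ be the total multiplicity of the weights which map to $\eta_b$. It is a product of contributions from the simple factors.

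For an orthogonal factor, with $F$ of residue degree $f$, the lattice of weights is $(\Z^r)^f$, and $\mu$ has an image $(\mu^1,\dots,\mu^f)$. Its contribution is the multiplicity of $0$ in the tensor product of the representations of $SO_{2r+1}(\mathbb C)$ with highest weights $\mu^1,\dots,\mu^f$. For $\theta\in\Theta$ we define $m_\theta$ like $m$, but with $Sp_{2r}(\mathbb C)$ in place of $SO_{2r+1}(\mathbb C)$ in each factor whose spinor norm occurs in $\theta$. Thus $m_1=m$.

\subsection{Tubes and monodromy}\label{tubes}

Let $\cO$ be a complete discrete valuation ring with residue field $k$. Let $\mathcal X$ be a flat $\cO$-scheme of finite type with smooth generic fiber, and let $Y$ be a finite \'etale cover of that fiber. After a finite extension of $\cO$, the normalization $\mathcal Y$ of $\mathcal X$ in $Y$ has reduced special fiber \cite[Lemma 2.13]{dJ2}. Further extensions do not change this fiber. We always make such an extension.

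For a locally closed subset $V$ of a special fiber, let $\tube V$ be its tube, taken over a completed algebraic closure. If $V\subset\mathcal Y_k$ is connected, so is $\tube V$, because $\mathcal Y$ stays normal after every finite extension of $\cO$ \cite[\S\S7.3--7.4]{dJ1}.

Suppose that $\mathcal X_k$ is reduced and that $Y$ is a torsor under a finite group. Up to conjugacy, we get the following.
\begin{itemize}
\item For connected $V\subset\mathcal X_k$, the monodromy group of $Y$ over $\tube V$ is the stabilizer of a connected component of the preimage of $V$ in $\mathcal Y_k$.
\item For a closed point $x$, it is the stabilizer of a point above $x$. This is also the monodromy group over the generic fiber of $\Spec\widehat\cO_{\mathcal X,x}$.
\item The set of $x$ whose monodromy group contains a conjugate of a given subgroup is closed, being the image of a fixed locus under a finite map.
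\end{itemize}

\subsection{The integral models}\label{models}

Fix a neat $K^p$. The Shimura variety of level $K^0K^p$ has a canonical flat normal model $\mathcal S$ at the place determined by $\bar\Q\subset C$. It carries a $\cG$-shtuka, which on the generic fiber is the one defined by the $K^0$-torsor of level structures at $p$ \cite{PR1,DHKZ}. We extend scalars so that the residue field is $k$.

Let $\cM$ be the integral local Shimura variety of $(\cG,b,\mu)$. It classifies $\cG$-shtukas bounded by $\mu$, with a framing by $b$. The perfection of its reduced locus is the union over $\mu'\le\mu$ of the affine Deligne--Lusztig varieties $X_{\mu'}(b)$ \cite{Gl}. We write
\[
X=X_\mu(b)=\{i\bK:\ i^{-1}b\sigma(i)\in\bK\tau\bK\}
\]
for the open stratum. If $K^0$ is hyperspecial there is no other.

\begin{theorem}\label{unif}
(i) There is an inner form $\mathbf I$ of $\mathbf G$, compact modulo center over $\mathbb R$, equal to $J$ at $p$ and to $\mathbf G$ over $\A_f^p$, such that the completion of $\mathcal S$ along its basic locus is
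\[
\mathbf I(\Q)\backslash\cM\times\mathbf G(\A_f^p)/K^p.
\]
This identification is compatible with the shtukas.

(ii) The tube of a closed point of $\cM$ is connected. If $p$ is odd, $\cM$ is formally smooth at the points of $X$.

(iii) A non-empty $X_{\mu'}(b)$ has dimension $\langle\rho,\mu'\rangle-\frac12\mathrm{def}(b)$. The group $J(\Q_p)$ has $m$ orbits on the top-dimensional components of $X$. Their stabilizers are special parahorics of maximal volume.
\end{theorem}

\begin{proof}
Part (i) is Rapoport--Zink uniformization. See \cite{PR1,GLX,DHKZ}, and for the whole basic locus \cite[\S5]{HZZ} and \cite[Theorem 4.34]{SW}. The first assertion of (ii) is \cite[Theorem 3]{Gl}. For the second, the complete local rings of $\cM$ are those of the local model at the corresponding points \cite[\S2.5]{PR2}, and the local model is smooth along the open Schubert cell. For (iii) see \cite{Nie,ZZ} and \cite[\S2 and Theorem A]{HZZ}, which is proved there for all quasi-split groups.
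\end{proof}

For $K=K_pK^p$ with $K_p\subset K^0$, let $S_K$ be the special fiber of the normalization of $\mathcal S$ in $Sh_K$, formed as in \S\ref{tubes}. Its \emph{basic locus} $S_K^{\bas}$ is the preimage of the basic locus $S^{\bas}$ of $\mathcal S$. For $K_p=K^0$ the map $S_K^{\bas}\to S^{\bas}$ is finite and bijective by (ii), and we identify the perfections of the two.

\begin{lemma}\label{equi}
The locus $S^{\bas}$ is equidimensional, and the points coming from $X$ are dense in it.
\end{lemma}

\begin{proof}
This is the usual purity argument. The special fiber of $\mathcal S$ has pure dimension $\langle2\rho,\mu\rangle$. On any irreducible subvariety, the locus where the Newton point is not the generic one is empty or of pure codimension one \cite{Va}. Apply this repeatedly in the local ring at the generic point of a component of $S^{\bas}$. It shows that the codimension of the component is at most the length of a chain in $B(G,\mu)$. This length is at most $\langle\rho,\mu\rangle+\frac12\mathrm{def}(b)$ (\cite[Theorem 7.4]{Ch}, \cite[\S3]{Vi}). Now compare with the dimensions in Theorem \ref{unif}(iii).
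\end{proof}

\section{Local monodromy along the basic locus}

\subsection{A family of Lang torsors}

\subsubsection{A lift of $\tau$}
Let $E\subset C$ be a finite Galois extension of $\Q_p$ splitting $T$, with uniformizer $\pi$ and residue degree $f_E$. Let $\mathcal A=\Res_{\cO_E/\Z_p}\A^1$, viewed as a multiplicative monoid. The norm of $\mu$ defines a homomorphism $\psi:\mathcal A^\times\to\cG$, with generic image in $T$. Let $-\nu$ be the Galois average of $\mu$. Let $\mathcal N\subset\mathcal B^-$ be the closure of the unipotent group whose roots are those positive on $\nu$.

\begin{lemma}\label{monoid}
The actions $s*x=\psi(s)x\psi(s)^{-1}$ on $\mathcal U$ and $s*y=\psi(s)^{-1}y\psi(s)$ on $\mathcal B^-$ extend to actions of $\mathcal A$. Moreover $0*y=1$ for $y\in\mathcal N$.
\end{lemma}

\begin{proof}
Over $E$ we have $\psi(s)=\prod_\gamma(\gamma\mu)(s_\gamma)$, and every Galois conjugate $\gamma\mu$ is dominant. This proves the lemma on generic fibers. The action maps are therefore defined outside codimension two on a smooth $\Z_p$-scheme. Their targets are affine, so they extend.
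\end{proof}

Let $C^\flat$ be the tilt of $C$, with valuation ring $\cO^\flat$, and let $u=\pi^\flat$. The ring $\mathcal A(W(\cO^\flat))=\cO_E\otimes_{\Z_p}W(\cO^\flat)$ is a product of $f_E$ factors, permuted cyclically by $\sigma$. Put
\[
\xi=(\pi-[u],1,\dots,1),\qquad\xi_0=(\pi,1,\dots,1),\qquad\tilde\tau=\psi(\xi),
\]
where the first factor corresponds to $E\subset C$. We may take $\tau=\psi(\xi_0)$.

The norm of $\xi$ generates the kernel of $W(\cO^\flat)\to\cO_C$. Thus $\tilde\tau$ is a modification of type $\mu$ along this divisor, and $\tilde\tau\equiv\tau$ modulo $[u]$. We also have $\tilde\tau\in\cG(W(k((u))))$. Its image in $\bar G$ is $\bar\mu(-u)$, where $\bar\mu$ is the sum of the $\gamma\mu$ over the inertia group of $E/\Q_p$.

\subsubsection{Points of $\cM$}
The next lemma is one half of Gleason's description of the formal neighborhoods in $\cM$. See the proof of \cite[Theorem 3]{Gl}, and \cite[\S3.4]{PR1}.

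\begin{lemma}\label{test}
Let $R_0$ be a perfect $k$-algebra, and let $i\in G(W(R_0)[1/p])$ and $g\in\cG(W(R_0))$ satisfy $i^{-1}b\sigma(i)=g\tau$. Let $(R,R^+)$ be perfectoid over $C^\flat$, with a $k$-algebra map $R_0\to R^+$. Let $g'\in\cG(W(R^+))$ be congruent to $g$ modulo $[\varpi]$, for some pseudo-uniformizer $\varpi$.

Then the trivial $\cG$-torsor with Frobenius $g'\tilde\tau\sigma$ defines, functorially in $R$, a point of the generic fiber $\cM_C$ with values in the untilt $R^\sharp$. Its specialization is $i\bK$, and its $K^0$-torsor is $\{h:\ g'\tilde\tau\sigma(h)=h\}$.
\end{lemma}

\begin{proof}
We recall the construction of the framing. We may assume that $\varpi$ divides $u$. With $A=g'\tilde\tau$ and $A_0=g\tau$, the framing is the limit of
\[
i\cdot A_0\sigma(A_0)\cdots\sigma^l(A_0)\cdot\big(A\sigma(A)\cdots\sigma^l(A)\big)^{-1}.
\]
This converges on a neighborhood of the locus $[\varpi]=0$, $p\neq0$, because $\sigma^l(A)\equiv\sigma^l(A_0)$ modulo $[\varpi]^{p^l}$, while the orders of the poles grow linearly in $l$. The limit is the unique framing congruent to $i$. The last two assertions are the definitions of the specialization map and of the \'etale realization.
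\end{proof}

\subsubsection{The groups $H_g$}
Fix $j\ge1$. Let $\mathbb G$ be the Greenberg transform $R\mapsto\cG(W_j(R))$, a smooth connected group over $\F_p$. Define $\mathbb U,\mathbb B^-,\mathbb N$ likewise. The variety
\[
Y=\{(g,h)\in\mathbb G\times\mathbb G:\ g\tilde\tau\sigma(h)=h\}
\]
over $k((u))$ is, through $g$, a $K^0/K(j)$-torsor over the generic fiber of $\mathbb G_{k[[u]]}$. For $g\in\mathbb G(k)$, or $g\in\bK$, let $H_g\subset K^0$ be the preimage of its monodromy group over the polydisc $\tube g$. It is defined up to conjugacy.

\subsection{Unipotent elements in the monodromy}

\begin{proposition}\label{unip}
For every $g$, the group $H_g$ contains a conjugate of $\mathcal N(\Z_p)$.
\end{proposition}

\begin{proof}
The set $\Omega\subset\mathbb G(k)$ where this holds is closed, by \S\ref{tubes}. We first show that $1\in\Omega$.

By Lang's theorem there is $s\in\mathcal A^\times(W(C^\flat))$ with $\sigma(s)=\xi s$. On each factor, $\sigma^{f_E}(s)=(\pi-[u'])s$ with $|u'|<1$. Comparing on both sides the largest absolute value of the first $l$ Teichm\"uller coefficients, for each $l$, shows that $s\in\mathcal A(W(\cO^\flat))$. The image $s_0$ of $s$ in $\mathcal A(W)$ satisfies $\sigma^{f_E}(s_0)=\pi s_0$, so $s_0=0$.

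Put $t=\psi(s)^{-1}$, so that $\tilde\tau\sigma(t)=t$. Then
\[
n\longmapsto\big(s*(n\sigma(n)^{-1}),\ tn\big)
\]
maps the connected affinoid of integral points of $\mathbb N$ into $Y$. By Lemma \ref{monoid} the image lies over $\tube1$. The image is stable under right multiplication by $\mathbb N(\F_p)$, and hence so is the connected component containing it. Thus $1\in\Omega$.

Next, for $x\in\mathbb U(k)$, $y\in\mathbb B^-(k)$ and $y'=\sigma^{-1}(\xi*y)$, the maps
\[
(g,h)\mapsto\big(xg(\xi*\sigma x)^{-1},\,xh\big),\qquad(g,h)\mapsto(y'gy^{-1},\,y'h)
\]
are equivariant automorphisms of $Y_{C^\flat}$. They cover automorphisms of $\mathbb G_{\cO^\flat}$. Therefore $\Omega$ is stable under
\[
g\mapsto xg(\xi_0*\sigma x)^{-1}\qquad\text{and}\qquad g\mapsto\sigma^{-1}(\xi_0*y)\,g\,y^{-1}.
\]

The second formula, with $y$ replaced by $\sigma y$, is an algebraic action of $\mathbb B^-$ on itself. The stabilizer of $1$ is finite. Indeed, if $\sigma y=\xi_0*y$, then for all large $l$,
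\[
\sigma^ly=(\xi_0\sigma(\xi_0)\cdots\sigma^{l-1}(\xi_0))*y=0*y,
\]
which forces $\sigma y=y$. So the orbit of $1$ is dense in $\mathbb B^-$, and $\mathbb B^-(k)\subset\Omega$.

Finally, the map $\mathbb U\times\mathbb B^-\to\mathbb G$ given by the first formula has the same differential at $(1,1)$ as the product map, since $d\sigma=0$. It is therefore dominant, and $\Omega=\mathbb G(k)$.
\end{proof}

\subsection{Monodromy contained in a parabolic}

Call a parabolic subgroup $Q\supset B^-$ of $G$ \emph{$\mu$-proper} if it does not contain the image of $G^{\nc}$.

\begin{proposition}\label{parab}
Let $g\in\bK$ and let $Q$ be $\mu$-proper. If $\bar H_g$ lies in a conjugate of $\bar Q(\F_p)$, then $g\tau$ is not basic.
\end{proposition}

\begin{proof}
Embed $\bar G/\bar Q$ anticanonically in $\mathbb P(V)$, as the orbit of a line $\ell$. The orbit spans $V$. The weight $w$ of $\bar\mu$ on $\ell$ is its smallest weight on $V$. Hence $D=(-u)^{-w}\bar\mu(-u)$ is integral, and reduces to the projector $e$ onto the weight $w$ subspace.

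\emph{Step 1: an eigenvector.} The group $\bar H_g$ is the monodromy group over $\tube{\bar g}$ of the analogous Lang torsor for $\bar G$. Let $k[[z]]$ be a sufficiently large finite extension of $k[[u]]$. Let $k[[x]]=k[[x_1,\dots,x_n]]$ be the complete local ring of $\bar G$ at $\bar g$, with tautological point $\gamma$, and put $R=k[[z,x]]$. By hypothesis and \S\ref{tubes}, the line $h\ell$, for a suitable solution of $\gamma\bar\mu(-u)\sigma(h)=h$, is defined over $R[1/z]$. As $R$ is factorial, this line has a generator $v\in V\otimes R$ not divisible by $z$. Then
\begin{equation}\label{eigen}
\gamma D\sigma(v)=\epsilon z^av,\qquad\epsilon\in R^\times,\ a\ge0.
\end{equation}

We claim that $a=0$. Let $v'$ be $v$ modulo $z$. The coordinates of $\epsilon\gamma^{-1}v=z^{-a}D\sigma(v)$ lie in $k[[z,x_1^p,\dots,x_n^p]]$. So $[v']=\gamma[v'']$, where $v''$ is killed by all derivations of $k[[x]]$. Differentiating along the right invariant vector fields of $\bar G$, we find that the derivatives of $[v']$ span the tangent space of $\bar G/\bar Q$. Hence $[v']$, as a point over the fraction field of $k[[x]]$, maps to the generic point of $\bar G/\bar Q$. The same then holds for $[\sigma(v')]$, so $e\sigma(v')\ne0$. This proves the claim.

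Let $\mathfrak m$ be the maximal ideal of $R$. By \eqref{eigen}, $v\in\mathfrak m^lV$ implies $v\in\mathfrak m^{pl}V$. Thus $v$ has a non-zero reduction $v_0$ modulo $\mathfrak m$, and $\bar ge\sigma(v_0)\in k^\times v_0$.

\emph{Step 2: a normal form.} Let $U_{\bar\mu}L_{\bar\mu}\supset B$ be the parabolic of $G_L$ defined by $\bar\mu$. Since all $\gamma\mu$ are dominant, $\tau$ is central in $L_{\bar\mu}$. As $e\sigma(v_0)\neq0$, the Bruhat decomposition gives $[\sigma(v_0)]=\bar n\bar l\,\ell$, with $n\in U_{\bar\mu}(L)\cap\bK$ and $l\in L_{\bar\mu}(L)\cap\bK$. Then $[e\sigma(v_0)]=\bar l\ell$. Put $y=\sigma^{-1}(nl)$. Step 1 says that $\bar y^{-1}\bar g\bar l\in\bar Q$. Since $\tau n\tau^{-1}$ has trivial image in $\bar G$,
\[
b':=y^{-1}g\tau\sigma(y)=y^{-1}g(\tau n\tau^{-1})l\,\tau\in\bK_Q\tau,
\]
where $\bK_Q\subset\bK$ is the preimage of $\bar Q(k)$.

\emph{Step 3: growth.} Write $Q=MN^-$ with $T\subset M$, and let $N^+$ be opposite to $N^-$. Let $\bK_Q=\bK_+\bK_M\bK_-$ be the Iwahori factorization. The elements $t\in M(L)$ with $t\bK_+t^{-1}\subset\bK_+$ and $t^{-1}\bK_-t\subset\bK_-$ form a monoid, which contains $\bK_M$ and all $\sigma^i(\tau)$. For $t,t'$ in this monoid, $t\bK_Qt'\subset\bK_Qt\bK_Mt'\bK_Q$.

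Let $\omega$ be the character of $M$ on $\det\mathrm{Lie}\,N^+$. By induction,
\[
b'\sigma(b')\cdots\sigma^{i-1}(b')\in\bK_Qt_i\bK_Q,
\]
with $t_i\in M(L)$ and $\omega(t_i)$ of valuation $i\langle\omega,\mu\rangle$. As $Q$ is $\mu$-proper, $\langle\omega,\mu\rangle>0$. So these products are unbounded in $G_{\ad}(L)$, and $b'$ is not basic.
\end{proof}

\subsection{Subgroups containing a unipotent radical}

\begin{proposition}\label{group}
Let $H\subset K^0$ be a subgroup containing a conjugate of $\mathcal N(\Z_p)$. Suppose that $\bar H$ lies in no conjugate of $\bar Q(\F_p)$ with $Q$ $\mu$-proper. Then $H\supset K^+$.
\end{proposition}

\begin{proof}
Project $\nu$ to the span of the relative coroots, and let $\mathsf W$ be the relative Weyl group. Let $\mathsf K$ be either $K^0$ or $\bar G(\F_p)$. For a vector $c$, let $\mathsf P(c)\subset\mathsf K$ be generated by the torus and the root groups with $a(c)\ge0$. Let $\mathsf N(c)$ be its normal subgroup generated by the root groups with $a(c)>0$. The set $\cF=\mathsf K/\mathsf P(\nu)$ contains $\mathsf W\nu$, and $K^+$ acts transitively on $\cF$. Put $\mathsf N(g\nu)=g\mathsf N(\nu)g^{-1}$. For a subgroup $\mathsf H\subset\mathsf K$ let
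\[
\cF_{\mathsf H}=\{x\in\cF:\ \mathsf N(x)\subset\mathsf H\}.
\]
This set is $\mathsf H$-stable. If $\cF_{\mathsf H}=\cF$, then $\mathsf H$ contains the image of $K^+$, because every root of $G^{\nc}$ is positive somewhere on $\mathsf W\nu$.

Suppose $\cF_{\mathsf H}\ne\emptyset$. Conjugate $\mathsf H$ so that $\Sigma=\cF_{\mathsf H}\cap\mathsf W\nu$ has the largest possible cardinality, and let $c$ be the sum of the elements of $\Sigma$. We claim:
\begin{enumerate}
\item[(a)] a root with $a(c)>0$ is non-negative on $\Sigma$;
\item[(b)] $\cF_{\mathsf H}\cap g\mathsf W\nu=g\Sigma$ for all $g\in\mathsf P(c)$.
\end{enumerate}
Let $\mathsf H_1\subset\mathsf H$ be generated by the $\mathsf N(x)$, $x\in\Sigma$. If $a$ takes both signs on $\Sigma$, then $\mathsf H_1$ contains the root groups of $\pm a$. So $s_a$ preserves $\Sigma$, and $a(c)=0$. This gives (a). It also shows that each generator of $\mathsf P(c)$ either lies in $\mathsf H_1$, or fixes $\Sigma$ pointwise and so normalizes $\mathsf H_1$. Hence $\mathsf P(c)$ preserves $\mathsf H_1\Sigma\subset\cF_{\mathsf H}$. This gives one inclusion in (b), and the maximality of $|\Sigma|$ gives the other.

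Apply this first to $\mathsf H=\bar H$. By the Bruhat decomposition $\cF=\mathsf P(c)\mathsf W\nu$, so $\cF_{\bar H}=\mathsf P(c)\Sigma$. The stabilizer of this set contains $\mathsf P(c)$, so it is parabolic. It contains $\bar H$, so by hypothesis it contains the image of $K^+$. Thus $\cF_{\bar H}=\cF$, and $\bar H$ contains the image of $K^+$. In particular $\bar H$ is transitive on the finite set $\cF$.

Now apply it to $\mathsf H=H$. Choose positive roots making $c$ dominant, and let $x\in\mathsf W\nu$ be antidominant. By the transitivity just proved, $\cF_H$ contains a point with the same reduction as $x$. By the Iwahori factorization this point is $gx$, with $g$ a product of elements of positive root groups. Then $g\in\mathsf P(c)$, and (b) gives $x\in\Sigma$.

If $c$ were non-zero on some irreducible factor, the highest root $a$ of that factor would satisfy $a(c)>0>a(x)$, contradicting (a). So $c=0$. Then $\mathsf P(c)=K^0$, and (b) gives $\cF_H=\cF$.
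\end{proof}

\subsection{The stabilizers of basic points}

The upper bound that we need is the easy direction of the results of \cite{Gl,GLX}.

\begin{lemma}\label{upper}
The monodromy group of the $K^0/K(j)$-torsor over a connected open subset of $\cM_C$ lies in the image of $K^{\nc}$.
\end{lemma}

\begin{proof}
The associated $G(\Q_p)$-torsor is pulled back from the admissible locus in the flag variety. Choose a $z$-extension $\tilde G\to G$, a lift $\tilde\mu$ of $\mu$, and a basic lift of $b$ in $B(\tilde G,\tilde\mu)$. The admissible locus does not change, and the torsor for $G$ is induced from that for $\tilde G$. Now $G^{\nc}$ is normal in $\tilde G$, and the flag variety of $\tilde G/G^{\nc}$ is a point. So over $C$ the torsor reduces to $G^{\nc}(\Q_p)$. Thus the cover of level $K(j)$ maps $K^0$-equivariantly to the discrete set $G^{\nc}(\Q_p)\backslash G(\Q_p)/K(j)$. The stabilizer in $K^0$ of any point of this set is $K^{\nc}K(j)$.
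\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
We may assume $K_p=K(j)$. Let $x=i\bK\in X(k)$. After changing $i$ we have $i^{-1}b\sigma(i)=g\tau$ with $g\in\bK$. By Propositions \ref{unip}, \ref{parab} and \ref{group}, $H_g\supset K^+$.

Choose formal coordinates on $\cG_W$ centered at $g$, and give them the values $\sum_{l<j}p^l[t_{\alpha l}]$, with $|t_{\alpha l}|<1$. This lifts the tautological point of the perfection of $\tube g$ from $\cG(W_j)$ to $\cG(W)$. On affinoid subdiscs the lift satisfies the hypothesis of Lemma \ref{test}. We get a map from this connected space to $\tube x\subset\cM_C$, under which the $K^0/K(j)$-torsor pulls back to $Y$. So the monodromy group over $\tube x$ contains the image of $K^+$.

By Theorem \ref{unif}(i) and \S\ref{tubes}, $K^+$ fixes every point of $S_K^{\bas}$ lying over a point that comes from $X$. By Lemma \ref{equi} and the closedness in \S\ref{tubes}, it fixes every point. The last assertion follows from Lemmas \ref{upper} and \ref{gen}.
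\end{proof}

\section{On the number of irreducible components}

\subsection{Decomposition groups}

Choose $j$ with $K(j)\subset K_p$, and let $Z$ be an irreducible component of $S^{\bas}$. Since $K^0$ is transitive on the fibers of $S^{\bas}_{K(j)K^p}\to S^{\bas}$, the components of the preimage of $Z$ all dominate $Z$ and form one orbit. Let $D_Z\subset K^0$ be the stabilizer of one of them.

As $K^p$ is neat and $\mathbf I(\Q)$ is discrete in $\mathbf I(\A_f)$, the group $\mathbf I(\Q)$ acts freely on the irreducible components in Theorem \ref{unif}(i). So a small dense open $V\subset Z$ lifts isomorphically to an open subset of a component $\tilde Z$ of $X$, and $\tube V$ lifts to $\cM_C$. Shrink $V$ so that the components of its preimage are disjoint. Then $D_Z/K(j)$ is the monodromy group over $\tube V$. By Theorem \ref{C} and Lemma \ref{upper},
\[
K^+K(j)\subset D_Z\subset K^{\nc}K(j).
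\]
By Lemma \ref{gen}, $D_Z$ is cut out in $K^{\nc}K(j)$ by elements of $\Theta$. In particular it is normal in $K^0$. The number of components of $S_K^{\bas}$ above $Z$ is therefore
\begin{equation}\label{above}
[K^0:K_pD_Z]=[K^0:K_pK^{\nc}]\cdot\#\{\theta\in\Theta:\ \theta(K^{\nc}\cap K_p)=\theta(D_Z)=1\}.
\end{equation}

\subsection{The spinor double covers}

In this subsection $\theta\in\Theta$ is non-trivial, so $p$ is odd.

\subsubsection{A square class}
The spin covers of the factors occurring in $\theta$, pushed out by the product map on their kernels, give a central extension $\tilde G_\theta$ of $\bar G$ by $\{\pm1\}$. For a perfect field $\kappa\supset k$ it defines a spinor norm
\[
\sn:\cG(W(\kappa))\to\kappa^\times/\kappa^{\times2}.
\]
This is trivial on root groups and on $\bK$. We extend it to the double coset of $\tau$ by $\sn(g_1\tau g_2)=\sn(g_1)\sn(g_2)$. The extension is well defined, because $\cG(W(\kappa))\cap\tau^{-1}\cG(W(\kappa))\tau$ is generated by its intersections with $T$ and with the root groups.

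Let $\kappa$ be the function field of the perfect scheme $\tilde Z$, and let $i\in G(W(\kappa)[1/p])$ represent its generic point. Put $\sn(\tilde Z)=\sn(i^{-1}b\sigma(i))$. This is independent of $i$, since $\sigma$ acts trivially on square classes.

\begin{lemma}\label{square}
One has $\theta(D_Z)=1$ if and only if $\sn(\tilde Z)=1$.
\end{lemma}

\begin{proof}
Shrink $V$ so that it is smooth and affine, with perfection $\Spec R_0$, and lies in an affine open subset of $\mathcal S$. We may also assume that $i^{-1}b\sigma(i)=g\tau$ over $R_0$. The scheme $\mathcal S$ is smooth along $V$, by Theorem \ref{unif}(ii). So the double cover of its generic fiber defined by $\theta$ is locally obtained, after extending scalars, from the square root of a unit. Its normalization is thus \'etale along $V$, and it splits over $V$ exactly when $\theta(D_Z)=1$.

Apply Lemma \ref{test} with $R^+=R_0\widehat\otimes_k\cO^\flat$ and $g'=g$. We get a map $\Spec R^{\sharp+}\to\mathcal S$ lifting $\Spec R_0\to\mathcal S$. The ring $R^{\sharp+}$ is complete and integrally closed in $R^\sharp$. Hence the cover splits over $R_0$ if and only if it splits over $R^\sharp$.

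After tilting, the cover is the push-out by $\theta$ of $\{h:g\tilde\tau\sigma(h)=h\}$. If $\tilde h\in\tilde G_\theta$ lifts $\bar h$, then $h\mapsto\tilde h\sigma(\tilde h)^{-1}$ identifies this push-out with the fiber of $\tilde G_\theta$ over $\bar g\bar\mu(-u)$. Since $\bar\mu(-u)$ lifts to $\tilde G_\theta(C^\flat)$, this is the fiber over $\bar g$. It splits over $R$ if and only if it splits over $R_0$, that is, if and only if $\sn(g)=1$.
\end{proof}

\subsubsection{The components on which the cover splits}

\begin{proposition}\label{spin}
Exactly $m_\theta$ of the $J(\Q_p)$-orbits of components of $X$ satisfy $\sn(\tilde Z)=1$.
\end{proposition}

\begin{proof}
Passing to $G_{\ad}$ preserves the components and their square classes. It is surjective on orbits, because the Kottwitz map of $J_{\ad}(\Q_p)$ is surjective. So it is bijective on orbits, by Theorem \ref{unif}(iii). A product of square classes on a product of varieties is trivial only if each of them is. We may therefore assume that $G$ is the adjoint group of a single orthogonal factor. Then we may take $b=1$, and $\dim X=\langle\rho,\mu\rangle$.

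\emph{Step 1: Mirkovi\'c--Vilonen cycles.} We follow \cite{GHKR,XZ}. For $\eta\in(\Z^r)^f$ let $t_\eta\in T(L)$ represent $\eta$, and let $S_\eta=U(L)t_\eta\bK/\bK$. Put $Gr_\mu=\bK\tau\bK/\bK$. To a point $nt_\eta\bK$ of $S_\eta\cap Gr_\mu$, with $n\in U$, attach the class $\sn(nt_\eta)$. It does not depend on the choice of $n$.

Fix $\zeta\in(\Z^r)^f$, and put $\eta=\sigma\zeta-\zeta$. Let $\Omega$ be the set of $n\in U(L)$ with $t_\zeta^{-1}n\sigma(t_\zeta)\in\bK\tau\bK$. Regard it as a subvariety of a connected unipotent group $U_2/U_1$. Here $U_1\subset U_2\subset U(L)$ are $\sigma$-stable bounded open subgroups, $U_2$ is large, and $U_1$ is small and normal in $U_2$. Let $\tilde\Omega$ be the preimage of $\Omega$ under $n\mapsto n^{-1}\sigma(n)$. We have maps
\[
X\cap S_\zeta\longleftarrow\tilde\Omega\longrightarrow\Omega\longrightarrow S_\eta\cap Gr_\mu,
\]
the outer ones being $n\mapsto nt_\zeta\bK$ and $n\mapsto t_\zeta^{-1}n\sigma(t_\zeta)\bK$.

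The scheme $X\cap S_\zeta$ is the disjoint union of the translates, under $U(\Q_p)/U_2^\sigma$, of the image of $\tilde\Omega$. The right map is onto. The outer maps are torsors over their images, under connected groups of equal dimension. The middle map is Galois of $p$-power degree. Hence the $U(\Q_p)$-orbits of components of $X\cap S_\zeta$ correspond to the components of $S_\eta\cap Gr_\mu$. This correspondence preserves dimensions. It also preserves the triviality of the square class, since square classes inject under regular extensions and extensions of odd degree.

The stabilizers of the components of $X$ are special, so $G(\Q_p)$ and $B(\Q_p)$ have the same orbits on them. The group $T(\Q_p)$ permutes transitively the $\zeta$ with given $\eta$. Its bounded part lies in a connected group acting on $S_\eta\cap Gr_\mu$, so fixes each component. We must therefore count the components of $S_\eta\cap Gr_\mu$ of dimension $\langle\rho,\mu\rangle$ with trivial square class, for all $\eta$ with $\eta^1+\dots+\eta^f=0$.

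\emph{Step 2: galleries.} We use the cells of \cite{GL,PRS}, keeping track of the spinor norm. The Iwahori--Weyl group is a product of $f$ affine Weyl groups of type $C_r$, with walls $x_i\pm x_{i'}\in\Z$ and $2x_i\in\Z$. Call the walls $x_i\in\frac12+\Z$, and the reflections in them, \emph{odd}. Each of the $f$ groups has one odd simple reflection. Its coroot, computed at the vertex with reductive quotient $Sp_{2r}$, is $c\mapsto\mathrm{diag}(c,1,\dots,1,c^{-1})^{\pm1}$, which has spinor norm $c$. The other simple coroots are coroots of $\bar G$, and have trivial spinor norm.

Let $\mathcal I\subset\bK$ be a standard Iwahori subgroup. Then $Gr_\mu$ is a union of cells $\mathcal Iw\bK/\bK$, with $w$ minimal in its coset. Fix a reduced word $w=s_1\cdots s_l$. The points of the cell are uniquely represented by
\[
y=x_1(c_1)\dot s_1\cdots x_l(c_l)\dot s_l,
\]
where the $x_i$ parametrize the simple affine root groups. Moving the $\dot s_i$ to the right shows that $\sn(y)=1$.

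Write the partial products successively as $n\dot v\iota$, with $n\in U$ and $\iota\in\mathcal I$. Multiplying by the next factor gives $n\dot v\,x(c)\dot s\,\iota'$, where $c$ is an invertible affine function of the new coordinate, and $\sn(\iota')=\sn(\iota)$. There are three cases.
\begin{itemize}
\item \emph{Positive crossing.} The root group $\dot vx(\cdot)\dot v^{-1}$ lies in $U$. Then $c$ is arbitrary, and $v$ becomes $vs$.
\item \emph{Negative crossing.} It does not lie in $U$, and $c=0$. Then $v$ becomes $vs$.
\item \emph{Fold.} It does not lie in $U$, and $c\neq0$. By the usual identity in $SL_2$, $v$ is unchanged and $\sn(\iota)$ is multiplied by the spinor norm of $\alpha_s^\vee(c)$.
\end{itemize}
Thus $S_\eta\cap Gr_\mu$ is a disjoint union of perfected cells $\A^a\times\mathbb G_m^{a'}$, indexed by folded galleries ending at $\eta$, with $a$ positive crossings and $a'$ folds. The square class on a cell is the product of the coordinates $c$ at the odd folds. It is trivial exactly when there is no odd fold.

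\emph{Step 3: erasing the odd walls.} The remaining walls are those of the split group $G'=SO_{2r+1}^f$. This group has the same Iwahori--Weyl group and the same minimal coset representatives, but the odd simple reflections now have length zero. Our words remain reduced for $G'$, since they cross no wall twice. The folded galleries for $G'$ are therefore precisely our galleries without odd folds.

Let $l_0$ be the number of odd letters in $w$. It is the sum of all the coordinates of $\mu$, so $l_0/2=\langle\rho,\mu\rangle-\langle\rho',\mu\rangle$, with $\rho'$ the half-sum of positive roots of $G'$. The coordinates of $\eta$ add up to $0$. Hence a gallery without odd folds which ends at $\eta$ has exactly $l_0/2$ positive odd crossings. Its cell for $G$ has dimension $\langle\rho,\mu\rangle$ if and only if its cell for $G'$ has dimension $\langle\rho',\mu\rangle=\langle\rho',\mu+\eta\rangle$.

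By \cite{MV}, the number of such cells for $G'$ is the multiplicity of $\eta$ in the representation of $Sp_{2r}(\mathbb C)^f$ of highest weight $\mu$. Summing over $\eta$ gives $m_\theta$.
\end{proof}

\subsection{Comparison with the Euler characteristic}

\begin{lemma}\label{mass}
Each $J(\Q_p)$-orbit of components of $X$ gives rise to
\[
\lambda_p\,|\chi(Sh_{K^0K^p}(\mathbb C))|\big/\chi(\check{\mathfrak X})
\]
irreducible components of $S^{\bas}$.
\end{lemma}

\begin{proof}
Let $J^0$ be the stabilizer of a member of the orbit. Since $\mathbf I(\Q)$ acts freely, the number in question is
\[
h=\vol(\mathbf I(\Q)\backslash\mathbf I(\A_f))\big/\vol(J^0K^p).
\]
Use the measures on $\mathbf G$ and $\mathbf I$ given by top forms that correspond under the inner twist. We have $\mathfrak X=\mathbf G(\mathbb R)/K_\infty$ and $\check{\mathfrak X}=\mathbf I(\mathbb R)/K_\infty$, for the same group $K_\infty$. Their Euler forms differ by the sign $(-1)^{\dim\mathfrak X}$ at the base point. Writing $Sh=Sh_{K^0K^p}(\mathbb C)$, Harder's Gauss--Bonnet theorem \cite{Ha} gives
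\[
|\chi(Sh)|/\chi(\check{\mathfrak X})=\vol(Sh)/\vol(\check{\mathfrak X}).
\]
Inner forms have equal Tamagawa numbers \cite{Ko}. Cancelling the volume of $K_\infty$ modulo the split center, this reads
\[
\vol(Sh)\vol(K^0K^p)=h\,\vol(\check{\mathfrak X})\vol(J^0K^p).
\]

It remains to see that $\vol(K^0)/\vol(J^0)=\lambda_p$. The Iwahori group schemes of $G$ and $J$ become isomorphic over $W$, so we may scale the local top form to have good reduction on both. Let $l$ be the rank of $G$ over $L$. An Iwahori subgroup with reductive quotient $\bar T$ then has volume $p^{-l}|\bar T(\F_p)|$. Multiplying by the index, a parahoric $P$ of either group, with reductive quotient $\bar P$, has
\begin{equation}\label{vol}
\vol(P)=p^{-l}|\bar P(\F_p)|_{p'}.
\end{equation}
The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Sum \eqref{above} over $Z$. A given $\theta$ is trivial on $D_Z$ for the components coming from exactly $m_\theta$ orbits. For $\theta=1$ this is Theorem \ref{unif}(iii) with Lemma \ref{equi}. For $\theta\neq1$ it is Lemma \ref{square} with Proposition \ref{spin}. Now apply Lemma \ref{mass}, together with
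\[
\chi(Sh_K(\mathbb C))=[K^0:K_pK^{\nc}]\,[K^{\nc}:K^{\nc}\cap K_p]\,\chi(Sh_{K^0K^p}(\mathbb C)).\qedhere
\]
\end{proof}

\subsection{Consequences}

\begin{proof}[Proof of Theorem \ref{A}]
Here $\mathbf G=GU(2,1)$ and $\check{\mathfrak X}=\mathbb P^2$. The boundary of $\bar S$ is a disjoint union of elliptic curves, so $c_2(\bar S)=\chi(Sh_K(\mathbb C))$. The group $K^p$ is neat because $N'\ge3$.

The lattice $\Lambda$ has an antidiagonal Gram matrix with entries $\pm1$. Its stabilizer $K^0$ is hyperspecial if $p$ is unramified. If $p$ is ramified, $K^0$ contains the bounded part of the diagonal torus, and the elements $(c,d)$ of both root groups with $d$ integral. These generate the parahoric of a very special vertex. It is a maximal bounded subgroup, since $\pi_1(G)_{\Gamma_0}=\Z$ has no torsion, and so it equals $K^0$. In all cases $K^{\nc}=SU(\Lambda\otimes\Z_p)$ and $[K^{\nc}:K^{\nc}\cap K_p]=\delta$.

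The representation defining $m$ has dimension $3$, and its weights have distinct images in $X_*(T_{\ad})_\Gamma$. So $m=1$. Suppose that $p$ does not split. Then basic means supersingular. Also $\pi_1(G_{\ad})_\Gamma=0$, so $J$ is quasi-split and $\lambda_p=1$. If $p$ is odd and ramified there is one non-trivial $\theta$. It has $m_\theta=0$, because the standard representation of $Sp_2=SL_2$ has no zero weight.

If $p$ splits, $J$ is the product of $\mathbb G_m$ and the multiplicative group of a division algebra of degree $3$. The basic locus is finite, and $\lambda_p=(p-1)(p^2-1)$.
\end{proof}

The terms with $\theta\ne1$ cannot be omitted in general. Take $GU(2,3)$ at an odd ramified prime, with $K^0$ the stabilizer of a self-dual lattice. The highest weight is $(1,1)$. The zero weight has multiplicity $m=2$ for $SO_5$ and $m_\theta=1$ for $Sp_4$. So the spinor cover splits over exactly half of the components, and the sum in Theorem \ref{B} rises from $2$ at level $K^0$ to $3$ at level $K(1)$.

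The next corollary says when the count at good primes is independent of $p$. The condition $m_0>0$ in it is the one introduced by Xiao and Zhu \cite{XZ} in connection with Tate classes.

\begin{corollary}\label{indep}
Let $K_p$ be hyperspecial. Let $M$ be the number of elements in the Weyl orbit of $\mu$, and $m_0$ the number of them whose Frobenius average is central.

(a) If $m_0>0$, then $n(K)=\dfrac{m_0}{M}\,|\chi(Sh_K(\mathbb C))|$.

(b) If $m_0=0$, then $n(K)\ge\dfrac{p}{3^lM}\,|\chi(Sh_K(\mathbb C))|$, where $l$ is the absolute rank of $\mathbf G$.
\end{corollary}

\begin{proof}
We have $\chi(\check{\mathfrak X})=M$. The group $X_*(T_{\ad})_\Gamma$ is torsion-free, so $m_0$ counts the weights with image $0$ in it. If $m_0>0$, the class of $b$ in $G_{\ad}$ is trivial. Then $J$ is quasi-split, $\lambda_p=1$, $\eta_b=0$ and $m=m_0$.

Conversely, if $J$ is quasi-split then $m_0=m\ge1$. So in case (b) $J$ has no hyperspecial vertex, and $\bar J$ has fewer roots than $\bar G$. The prime-to-$p$ order of a finite reductive group of rank $l$ is $\prod_{i=1}^l(p^{d_i}-\epsilon_i)$. Here the $\epsilon_i$ are roots of unity, and $\sum(d_i-1)$ is the number of positive roots. Hence $\lambda_p\ge3^{-l}p$.
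\end{proof}

At an inert prime, $m_0/M=1/3$ for Picard surfaces and $m_0/M=1/2$ for Hilbert modular surfaces, the case studied in \cite{BG}. For Siegel varieties $m_0=0$.

Finally, Theorem \ref{B} gives a mass formula when $K^p$ is not neat, such as the one suggested in \cite{dSG} for $N=1$. Choose a neat open normal subgroup $K'^p\subset K^p$, and weight each component by the inverse of the order of the stabilizer in $K^p/K'^p$ of a component above it. Dividing the formula for $K_pK'^p$ by $[K^p:K'^p]$ shows that the weighted count is given by the same expression, with $\chi$ the orbifold Euler characteristic.

\renewcommand{\refname}{Bibliography}
\begin{thebibliography}{99}

\bibitem{BG} E. Bachmat, E. Z. Goren: On the non ordinary locus in Hilbert--Blumenthal surfaces, Math. Ann. \textbf{313} (1999).

\bibitem{BT} F. Bruhat, J. Tits: Groupes r\'eductifs sur un corps local II, Publ. Math. IHES \textbf{60} (1984).

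\bibitem{Ch} C.-L. Chai: Newton polygons as lattice points, Amer. J. Math. \textbf{122} (2000).

\bibitem{DHKZ} P. Daniels, P. van Hoften, D. Kim, M. Zhang: On a conjecture of Pappas and Rapoport, arXiv:2403.19771.

\bibitem{dJ1} A. J. de Jong: Crystalline Dieudonn\'e module theory via formal and rigid geometry, Publ. Math. IHES \textbf{82} (1995).

\bibitem{dJ2} A. J. de Jong: Smoothness, semi-stability and alterations, Publ. Math. IHES \textbf{83} (1996).

\bibitem{dSG} E. de Shalit, E. Z. Goren: Supersingular curves on Picard modular surfaces modulo an inert prime, arXiv preprint, 2016.

\bibitem{GL} S. Gaussent, P. Littelmann: LS galleries, the path model, and MV cycles, Duke Math. J. \textbf{127} (2005).

\bibitem{Gl} I. Gleason: On the geometric connected components of moduli spaces of $p$-adic shtukas and local Shimura varieties, arXiv:2107.03579.

\bibitem{GLX} I. Gleason, D. G. Lim, Y. Xu: The connected components of affine Deligne--Lusztig varieties, arXiv:2208.07195.

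\bibitem{GHKR} U. G\"ortz, T. Haines, R. Kottwitz, D. Reuman: Dimensions of some affine Deligne--Lusztig varieties, Ann. Sci. ENS \textbf{39} (2006).

\bibitem{Gross} B. H. Gross: Incoherent definite spaces and Shimura varieties, arXiv:2005.05188.

\bibitem{Ha} G. Harder: A Gauss--Bonnet formula for discrete arithmetically defined groups, Ann. Sci. ENS \textbf{4} (1971).

\bibitem{HZZ} X. He, R. Zhou, Y. Zhu: Stabilizers of irreducible components of affine Deligne--Lusztig varieties, arXiv:2109.02594.

\bibitem{KM} N. Katz, B. Mazur: \emph{Arithmetic moduli of elliptic curves}, Princeton, 1985.

\bibitem{Ko} R. Kottwitz: Tamagawa numbers, Ann. of Math. \textbf{127} (1988).

\bibitem{Lau} E. Lau: Tate modules of universal $p$-divisible groups, Compos. Math. \textbf{146} (2010).

\bibitem{MV} I. Mirkovi\'c, K. Vilonen: Geometric Langlands duality and representations of algebraic groups over commutative rings, Ann. of Math. \textbf{166} (2007).

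\bibitem{Nie} S. Nie: Irreducible components of affine Deligne--Lusztig varieties, Cambridge J. Math. \textbf{10} (2022).

\bibitem{PR1} G. Pappas, M. Rapoport: $p$-adic shtukas and Shimura varieties, Cambridge J. Math. \textbf{12} (2024).

\bibitem{PR2} G. Pappas, M. Rapoport: On integral local Shimura varieties, arXiv:2204.02829.

\bibitem{PRS} J. Parkinson, A. Ram, C. Schwer: Combinatorics in affine flag varieties, J. Algebra \textbf{321} (2009).

\bibitem{SW} X. Shen, P. Wu: On $p$-adic uniformization of Shimura varieties, arXiv:2611.40550.

\bibitem{TXY} Y. Terakado, J. Xue, C.-F. Yu: On the supersingular locus of Shimura varieties for quaternionic unitary groups, arXiv:2311.18354.

\bibitem{TY} Y. Terakado, C.-F. Yu: Mass formulas and the basic locus of unitary Shimura varieties, arXiv:2210.04054.

\bibitem{Va} A. Vasiu: Crystalline boundedness principle, Ann. Sci. ENS \textbf{39} (2006).

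\bibitem{Vi} E. Viehmann: On the geometry of the Newton stratification, \emph{in: Shimura varieties}, London Math. Soc. Lecture Note Ser. \textbf{457}, 2020.

\bibitem{XZ} L. Xiao, X. Zhu: Cycles on Shimura varieties via geometric Satake, arXiv:1707.05700.

\bibitem{ZZ} R. Zhou, Y. Zhu: Twisted orbital integrals and irreducible components of affine Deligne--Lusztig varieties, Cambridge J. Math. \textbf{8} (2020).

\end{thebibliography}

\end{document}
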